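\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\M{{\cal M}}
\def\A{{\cal A}}
\def\N{{\cal N}}
\def\hc{{\rm h.c.}}

\begin{document}

\title{\bf EIGHT FERMION MASSES WITHOUT YUKAWA COUPLINGS\\ IN A STABLE VACUUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fermion masses induced at one loop by trilinear scalar couplings are studied
under the requirement that the electroweak vacuum be the global minimum of the
tree--level potential in all field directions. An upper bound on the induced
mass is derived, valid for any number of heavy scalars with arbitrary masses
and mixings. At weak coupling it excludes a bino origin for the $\tau$ mass and
any such origin for the top mass. The minimal non--holomorphic and hybrid
supersymmetric scenarios, previously considered stable, are shown to be
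unbounded from below. A stability condition covering the whole field space is
then proved for models with mirror matter. It is met by an explicit model,
with holomorphic soft terms and no Yukawa coupling above one, in which all
eight charged fermions other than the top quark have radiative masses.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A quark or lepton with no Yukawa coupling can still become massive at one loop,
if its chiral symmetry is broken by a soft trilinear scalar
coupling~\cite{BANKS}. The mass grows with the ratio of this coupling to the
sfermion masses. The same ratio decides whether the potential has charge and
color breaking minima~\cite{CCB}. Vacuum stability therefore determines which
fermions can obtain their masses in this way.

Borzumati, Farrar, Polonsky and Thomas~\cite{BFPT} addressed this question
along a direction in which one Higgs field and two sfermions are equal. They
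proposed three scenarios with stable vacua: a minimal one with
non--holomorphic couplings, a hybrid one relying on the top Yukawa coupling,
and one with mirror matter. Their longer study~\cite{SOFT} and the update of
Ref.~\cite{TT}, which also admit metastable vacua, find room for the first two
generations and the $b$--quark. The $\tau$ is not on this list. Moreover, a
condition obtained along one direction does not establish that a minimum is
global. Later stability studies with non--holomorphic terms or sfermion mixing
also use selected directions or numerical scans~\cite{BD,AFH}.

Radiative $b$ and $\tau$ masses have been obtained by other means: from large
tree--level couplings to a Higgs doublet with almost no expectation
value~\cite{DF}, from soft mass mixing with vector--like fields~\cite{NT}, and
in non--supersymmetric models~\cite{BCV,SV}. In the last case the quartic
couplings are free parameters, and even a radiative top mass has been
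proposed~\cite{GMMO}. In a supersymmetric theory the quartic couplings are
fixed and vanish along many directions, all of which have to be controlled.

We obtain three results. The first is that in any renormalizable theory whose
electroweak vacuum is the global minimum, the Yukawa coupling induced by
trilinear terms obeys
\beq
 |y_f| \le \frac{\kappa\sqrt{\lambda}}{32\pi}.
\label{main}
\eeq
Here $\kappa$ is the product of the couplings at the two fermion vertices and
$\lambda$ is an effective quartic coupling, both defined below. No mass or
mixing angle appears. For unmixed scalars we also find the best possible
constant. The second result is that the minimal and hybrid scenarios of
Ref.~\cite{BFPT} have no stable vacuum, whereas mirror matter does give one,
under a condition which we prove for all field values. The third is a stable
supersymmetric model in which $e,\mu,\tau,d,s,b,u,c$ and the quark mixing all
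arise from soft trilinear terms. By (\ref{main}) the top quark cannot be added
at weak coupling, so eight is the largest possible number.

Throughout, masses are computed at one loop and to leading order in the ratio
of the electroweak scale to the heavy masses. As in Ref.~\cite{BFPT}, stability
refers to the tree--level potential, with parameters taken at the heavy scale.
Sect.~2 fixes the operators and Sect.~3 gives the induced masses. Sect.~4
contains one necessary and one sufficient condition for stability. These are
applied to specific models in Sect.~5.

\section{Operators and scalar potential}
\label{sec:operators}

We denote by $\Phi$ all chiral superfields other than the Higgs doublets $H_1$
and $H_2$, and use the same symbols for their scalar components. The
superpotential has the form
\beq
 W = \mu\, H_2\!\cdot\! H_1 + H_1\!\cdot\! J_1(\Phi) + H_2\!\cdot\! J_2(\Phi)
     + W_0(\Phi),
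\label{W}
\eeq
where the dot is the antisymmetric $SU(2)$ product, the $J_\alpha$ are
bilinear, and $W_0$ contains mass terms and cubic terms. Let $h_J$ be a
constant such that $(|J_1|^2+|J_2|^2)^{1/2}\le \frac12 h_J|\Phi|^2$.
Chiral symmetries are broken softly by holomorphic or non--holomorphic
operators,
\beq
 A\, H\!\cdot\!\phi_L\,\phi_R + \hc, \qquad
 A'\, H^\dagger\phi_L\,\phi_R + \hc,
\label{operators}
\eeq
with $\phi_L$ a doublet and $\phi_R$ a singlet of $SU(2)$.

We write $r_\alpha=|H_\alpha|$ and $\rho^2=r_1^2+r_2^2$, and split the
potential as
\beq
 V = V_2+V_D+V_\mu+V_M .
\label{split}
\eeq
Here $V_D$ is the sum of the $D$--terms, and
\begin{align}
 V_2 &= m_1^2r_1^2+m_2^2r_2^2-B\,(H_2\!\cdot\! H_1+\hc), \nonumber\\
 V_\mu &= \sum_\alpha\left|\frac{\partial W}{\partial H_\alpha}\right|^2
          -|\mu|^2\rho^2, \label{pieces}\\
 V_M &= \sum_\Phi\left|\frac{\partial W}{\partial\Phi}\right|^2
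          +(\mbox{soft terms containing }\Phi). \nonumber
\end{align}
The electroweak vacuum has $\Phi=0$, $r_1=v\cos\beta$ and $r_2=v\sin\beta$,
with $v=174$~GeV. We take $\tan\beta>1$ and $\mu\ne0$, and define
\beq
 c=-\cos2\beta>0,\qquad \bar g^2=g^2+g'^2,\qquad
 \Delta=\tfrac14\,c\,\bar g^2v^2=\tfrac12\,c\,M_Z^2 .
\eeq
The usual minimization conditions~\cite{MARTIN} and the vacuum energy are then
\beq
 m_1^2=m_A^2\sin^2\!\beta+\Delta,\quad
 m_2^2=m_A^2\cos^2\!\beta-\Delta,\quad
 B=m_A^2\sin\beta\cos\beta,\quad
 V_0=-\frac{2\Delta^2}{\bar g^2}.
\label{vacuum}
\eeq

\section{Radiative Masses}
\label{sec:masses}

This section and Sect.~\ref{sec:necessary} do not use supersymmetry. Let the
Higgs doublets lie on the line through the origin and the vacuum, with a real
coordinate $t$ equal to $v$ in the vacuum. Gauge singlets with expectation
values, if there are any, are held at those values. The scalars in the loop
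have a squared mass matrix
\beq
 \M^2+t\,\A+t^2\N ,
\label{massmatrix}
\eeq
where $\M^2$ is positive with lowest eigenvalue $m_0^2$, and $\A$ contains the
trilinear couplings. An operator (\ref{operators}) built with $H_2$ contributes
$A\sin\beta$ or $A'\sin\beta$ to $\A$.

The two chiralities of a light fermion $f$ couple to these scalars and to heavy
fermions of masses $M_k$. The index $k$ includes gauge indices, and the
couplings form vectors $u_{Lk}$ and $u_{Rk}$ in the space of scalars. We expand
the scalar propagator to first order in $t$ and call $s$ the squared Euclidean
loop momentum. Up to a phase, $y_f=m_f/v$ is
\beq
 y_f=\frac{1}{16\pi^2}\sum_k M_k\int_0^\infty\!\frac{s\,ds}{s+M_k^2}\;
 u_{Lk}^\dagger\,R(s)\,\A\,R(s)\,u_{Rk},
 \qquad R(s)=(s+\M^2)^{-1}.
\label{yukawa}
\eeq
This is what we mean by a mass induced by trilinear couplings. The strength of
the fermion vertices is measured by
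\beq
 \kappa=\sum_k|u_{Lk}|\,|u_{Rk}| .
\eeq
Gluino exchange has $\kappa=\frac83g_3^2$, and bino exchange for a charged
lepton has $\kappa=g'^2$.

For one pair of unmixed scalars with masses $m_L,m_R$ and one fermion mass $M$,
eq.~(\ref{yukawa}) reduces to the familiar result~\cite{BFPT,SOFT}
\beq
 |y_f|=\frac{\kappa}{16\pi^2}\,|\A_{LR}|\,M I,\qquad
 I=\int_0^\infty\!\frac{s\,ds}{(s+m_L^2)(s+m_R^2)(s+M^2)} .
\label{single}
\eeq
Partial fractions show that, with $x_{L,R}=m_{L,R}/M$,
\beq
 (m_L+m_R)\,MI=\frac{F(x_L)-F(x_R)}{x_L-x_R},\qquad
 F(x)=\frac{x^2\ln x^2}{x^2-1}.
\label{quotient}
\eeq
By the mean value theorem this combination never exceeds
\beq
 C_0=\max_{x>0}F'(x)=\max_{x>0}\frac{2x\,(x^2-1-\ln x^2)}{(x^2-1)^2}
 \simeq1.132 .
\label{C0}
\eeq
The maximum lies at $x\simeq0.47$. It is nearly reached at $x=\frac12$, where
$F'=\frac{16}{9}(\ln4-\frac34)\simeq1.131$.

\section{Stability analysis in all field directions}
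\label{sec:stability}

\subsection{\em A necessary condition and the largest radiative mass}
\label{sec:necessary}

Consider scalars of one non--zero electric charge, forming a space which is
invariant under $\M^2$ and contains the coupling vectors. We switch on the
field $rz$ in this space, with $z$ a unit vector, and set all other matter
fields to zero. Charge conservation forbids odd powers of $r$, so a
renormalizable potential takes the form
\beq
 V-V_0=\lambda_H(t^2-v^2)^2+r^2\,z^\dagger(\M^2+t\A+t^2\N)z+p(z)\,r^4 .
\label{slice}
\eeq
Neutral scalars can be treated in the same way if a parity makes $V$ even in
them. If the vacuum is a global minimum, $\lambda_H$ and $p(z)$ are
non--negative. We define the effective quartic coupling
\beq
 \lambda=\max_{|z|=1}\left[z^\dagger\N z+2\sqrt{\lambda_Hp(z)}\right]
 \left[1+2\sqrt{\lambda_Hp(z)}\,\frac{v^2}{m_0^2}\right].
\label{lambda}
\eeq
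The second factor is one up to terms of order $v^2/m_0^2$. If several charges
run in the loop, the largest $\lambda$ is meant.

The right--hand side of (\ref{slice}) is non--negative for all $r$ if and only
if
\beq
 z^\dagger(\M^2+t\A+t^2\N)z+2\sqrt{\lambda_Hp(z)}\;|t^2-v^2|\ge0 .
\eeq
Replacing $|t^2-v^2|$ by $t^2+v^2$ gives a quadratic polynomial which is
non--negative for all real $t$. Its discriminant cannot be positive. Since
$z^\dagger\M^2z\ge m_0^2$, we obtain
\beq
 (z^\dagger\A z)^2\le4\lambda\;z^\dagger\M^2z
 \qquad\mbox{for every unit vector }z .
\label{necessary}
\eeq

We now show that {\em condition (\ref{necessary}) implies the bound
(\ref{main}), whatever the number, masses and mixings of the particles in the
loop.} For any $\omega>0$ it gives the matrix inequalities
\beq
 \pm\A\le\sqrt\lambda\,{\cal B}_\omega,\qquad
 {\cal B}_\omega=\omega\M^2+\omega^{-1}.
\eeq
The matrix ${\cal B}_\omega^{-1/2}\A\,{\cal B}_\omega^{-1/2}$ thus has norm at
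most $\sqrt\lambda$, and for any two vectors
\beq
 |a^\dagger\A\,b|\le\tfrac12\sqrt\lambda\,
 \left(a^\dagger{\cal B}_\omega a+b^\dagger{\cal B}_\omega b\right).
\label{polar}
\eeq
We apply this inside the integral (\ref{yukawa}), with $a=Ru_{Lk}/|u_{Lk}|$ and
$b=Ru_{Rk}/|u_{Rk}|$. The parameter $\omega$ may depend on the loop momentum,
and we choose $\omega^{-1}=\gamma\sqrt s$ with $\gamma=\sqrt2-1$. The matrices
$R$ and ${\cal B}_\omega$ are both functions of $\M^2$. After integration, each
of the two terms in (\ref{polar}) therefore becomes an average over the
eigenvalues $m^2$ of $\M^2$ of
\beq
 G(m,M_k)=M_k\int_0^\infty\!ds\,
 \frac{\sqrt s\;(m^2/\gamma+\gamma s)}{(s+M_k^2)(s+m^2)^2}.
\eeq
Because $\gamma^{-1}-\gamma=2$, the bracket in the numerator equals
$\gamma(s+m^2)+2m^2$. We use
\beq
 \int_0^\infty\!\frac{\sqrt s\,ds}{(s+M^2)(s+m^2)}=\frac{\pi}{M+m},\qquad
 \int_0^\infty\!\frac{m^2\sqrt s\,ds}{(s+M^2)(s+m^2)^2}
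 =\frac{\pi m}{2(M+m)^2},
\eeq
the second integral following from the first by differentiation. With
$\xi=m/(M_k+m)$ we find
\beq
 G=\pi(1-\xi)(\gamma+\xi)\le\frac\pi4(1+\gamma)^2=\frac\pi2 .
\eeq
Summing over $k$ gives $|y_f|\le\frac\pi2\,\kappa\sqrt\lambda/16\pi^2$, which
is (\ref{main}).

The constant can be lowered when $u_{Lk}$ and $u_{Rk}$ are eigenvectors of
$\M^2$. Take $z$ in the plane which they span, at an angle $\theta$ to
$u_{Lk}$. The diagonal entries of $\A$ vanish by $SU(2)$ invariance. With a
suitable relative phase, (\ref{necessary}) becomes
$|\A_{LR}|^2\le\lambda\,(m_L^2/\sin^2\theta+m_R^2/\cos^2\theta)$. Minimizing
over $\theta$ and using (\ref{single})--(\ref{C0}), we get
\beq
 |\A_{LR}|\le\sqrt\lambda\,(m_L+m_R),\qquad
 |y_f|\le C_0\,\frac{\kappa\sqrt\lambda}{16\pi^2}.
\label{unmixed}
\eeq
{\em The constant $C_0$ is optimal.} Indeed, the terms
$(m^2+\lambda t^2)(|\phi_L|^2+|\phi_R|^2)
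-2\sqrt\lambda\,mt\,(\phi_L\phi_R+\hc)$
are non--negative for all $t$, and they give equality in (\ref{unmixed}) at
$m\simeq0.47M$. The optimal constant for arbitrary mixing, which we have not
determined, lies between $1.13$ and $\pi/2$.

\begin{table}[t]
\caption{Lower limits on $\sqrt\lambda$ for a mass induced by gaugino exchange
in a stable vacuum. The couplings are rounded Standard Model values at
10~TeV~\cite{AM}, with $g_3=0.95$ and $g'^2=0.135$.}
\label{table:bounds}
\begin{center}
\footnotesize
\begin{tabular}{|c|c|c|c|c|}
\hline
 Fermion & $y_f$ & Gaugino & Any mixing, eq.~(\ref{main})
         & No mixing, eq.~(\ref{unmixed}) \\
\hline
 $\mu$  & $6.1\times10^{-4}$  & bino   & 0.45  & 0.63  \\
 $\tau$ & $1.03\times10^{-2}$ & bino   & 7.7   & 10.6  \\
 $s$    & $2.4\times10^{-4}$  & gluino & 0.010 & 0.014 \\
 $c$    & $2.8\times10^{-3}$  & gluino & 0.12  & 0.16  \\
 $b$    & $1.22\times10^{-2}$ & gluino & 0.51  & 0.71  \\
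 $t$    & 0.79                & gluino & 33    & 46    \\
\hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{table:bounds} shows the consequences for gaugino exchange. A $\tau$
mass from the bino needs $\lambda\gtrsim59$, so no weakly coupled choice of
mirror matter or sfermion mixing can produce it. For the top quark the
conclusion holds whichever fermions are exchanged. If $\kappa\le4\pi$ and
$\lambda\le4\pi$, then
\beq
 |y_f|\le\frac{\sqrt\pi}{4}\simeq0.44,
\label{top}
\eeq
to be compared with $y_t\simeq0.79$ at 10~TeV. In particular, a top mass
induced by weak fermion couplings and a very large trilinear term, as
considered in Ref.~\cite{GMMO}, implies with perturbative quartic couplings
that the electroweak vacuum is not the global minimum of the tree--level
potential.

\subsection{\em A sufficient condition}
\label{sec:sufficient}

We return to the supersymmetric potential (\ref{split}). It is not enough that
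the matter part $V_M$ be positive. Matter fields can cancel the Higgs
$D$--terms and $F$--terms, and this is the origin of well--known
instabilities~\cite{CCB,KOMATSU}. A definite margin in $V_M$ removes all of
them.

Let $q$ be the largest value of $2(jg^2+|Y|g'^2)/\bar g^2$ among the matter
multiplets, where $j$ is the isospin and $Y$ the hypercharge. For the Standard
Model representations and their conjugates $q=1$. Define
\beq
 \delta=\frac{4|\mu|^2}{c},\qquad w=\Delta+\delta,\qquad
 m_*^2=\left(q+\frac{\sqrt2\,h_J}{\bar g}\right)w .
\label{mstar}
\eeq
{\em The electroweak vacuum is the global minimum of $V$, unique up to gauge
transformations, if}
\beq
 m_A^2\ge\frac{8|\mu|^2}{c^2}
 \qquad\mbox{\em and}\qquad
 V_M\ge m_*^2\,|\Phi|^2\quad\mbox{\em for all }H_1,H_2,\Phi .
\label{sufficient}
\eeq

To prove this we first bound $V_D$. The color $D$--terms are non--negative and
are dropped. A doublet $H_\alpha$ contributes to the $SU(2)$ $D$--term a vector
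of length $gr_\alpha^2/2$, and a matter multiplet $\phi$ one of length at most
$gj|\phi|^2$. Hence
\beq
 |\vec D|\ge g\Big[\tfrac12(r_2^2-r_1^2)-\sum j\,|\phi|^2\Big],\qquad
 |D_Y|\ge g'\Big[\tfrac12(r_2^2-r_1^2)-\sum|Y|\,|\phi|^2\Big].
\eeq
For $\sigma\ge0$ we use $\frac12D^2\ge k|D|-\frac12k^2$, with
$k=2\sigma g/\bar g^2$ for $SU(2)$ and $k=2\sigma g'/\bar g^2$ for $U(1)$. This
yields
\beq
 V_D\ge\sigma\left(r_2^2-r_1^2-q|\Phi|^2\right)-\frac{2\sigma^2}{\bar g^2}.
\eeq
Combining it with (\ref{vacuum}), (\ref{sufficient}) and
$|H_2\!\cdot\!H_1|\le r_1r_2$, we have
\begin{align}
 V-V_0\ \ge\ & m_A^2(r_2\cos\beta-r_1\sin\beta)^2
   +(\sigma-\Delta)(r_2^2-r_1^2) \nonumber\\
 & -\frac{2(\sigma^2-\Delta^2)}{\bar g^2}
   +(m_*^2-q\sigma)|\Phi|^2+V_\mu .
\label{master}
\end{align}
The Higgs $F$--terms form a vector which is the sum of a part of length
$|\mu|\rho$ and a part of length at most $\frac12h_J|\Phi|^2$. This gives two
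bounds,
\beq
 V_\mu\ge-|\mu|\,h_J\,\rho\,|\Phi|^2,\qquad V_\mu\ge-|\mu|^2\rho^2 .
\label{Vmu}
\eeq
We divide the field space at $\rho_0=\sqrt2\,w/(\bar g|\mu|)$.

For $\rho\le\rho_0$ we take $\sigma=\Delta$ and the first bound in (\ref{Vmu}).
Then $V-V_0\ge q\delta\,|\Phi|^2$, so $V\ge V_0$ and equality requires
$\Phi=0$. At $\Phi=0$ we are left with the Higgs potential of the minimal
supersymmetric model. Its only global minimum, up to gauge transformations, is
the electroweak one~\cite{MARTIN}.

For $\rho\ge\rho_0$ we take $\sigma=w$ and the second bound in (\ref{Vmu}). The
first line of (\ref{master}) is a quadratic form in $(r_1,r_2)$ with trace
$m_A^2$ and determinant $\delta(cm_A^2-\delta)$. The condition on $m_A$ states
that $\delta\le cm_A^2/2$. The lower eigenvalue is at least the determinant
divided by the trace, and so at least $c\delta/2=2|\mu|^2$. The coefficient of
$|\Phi|^2$ is non--negative. Therefore
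\beq
 V-V_0\ge|\mu|^2\rho^2-\frac{2(w^2-\Delta^2)}{\bar g^2}
 \ge\frac{2\Delta^2}{\bar g^2}>0 ,
\eeq
which completes the proof.

The margin $m_*$ is set by $\mu$ and $M_Z$. It costs little when the sfermions
are heavy, while the radiative masses do not decrease in that limit.

\section{Models}
\label{sec:models}

We first apply these conditions to the scenarios of Ref.~\cite{BFPT}, with the
outcome collected in Table~\ref{table:models}. We then construct the model with
eight radiative masses.

\subsection{\em Minimal $A$ and $A'$ models}
\label{sec:minimal}

Take the minimal field content. Let $\phi_L$ and $\phi_R$ be flavor
combinations which are left and right null vectors of the Yukawa matrix of
their charge sector. Let $H$ be the doublet in the holomorphic operator, and
$H'$ the other one, which appears in the non--holomorphic operator. Consider
the direction
\beq
 |\phi_L|=|\phi_R|=|H'^0|=r,\qquad |H^0|=\sqrt2\,r ,
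\label{flat}
\eeq
where only the component of $\phi_L$ which couples to $H^0$ is non--zero, and
colors are aligned. The squared fields are sums of those for the flat
directions $H\phi_L\phi_R$ and $HH'$. The diagonal $D$--terms thus cancel, and
the others vanish because each multiplet has a single non--zero component.

The Yukawa matrix of this sector gives no $F$--term, by the choice of flavors.
That of the other quark sector gives none either, since $H'\!\cdot\!\phi_L=0$.
Choosing the phases of the two Higgs fields independently, we find
\beq
 V=-2\left(\sqrt2\,|A|+|A'|\right)r^3+{\cal O}(r^2).
\label{runaway}
\eeq
{\em The potential is unbounded from below unless $A=A'=0$.}

For $A$ this was known~\cite{BFPT}, and the use of flat directions to limit
trilinear terms is standard~\cite{CCB,CD}. For $A'$, Refs.~\cite{BFPT,SOFT}
relied on the hypercharge $D$--term, which is non--zero along the equal field
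direction. It is canceled in (\ref{flat}) by the second Higgs doublet. The
argument concerns the renormalizable potential, and does not exclude a
long--lived metastable vacuum.

\subsection{\em The hybrid model}
\label{sec:hybrid}

In this scenario $A'H_2^\dagger QD$ generates the $b$--quark mass, and
stability is attributed to the $F$--term of $h_tH_2\!\cdot\!Q\,U$. With the
$SU(2)$ indices written out, that term is
\beq
 h_t^2\,|H_2\!\cdot\!Q|^2=h_t^2\left(|H_2|^2|Q|^2-|H_2^\dagger Q|^2\right).
\eeq
It vanishes exactly where the trilinear operator is largest. The direction
(\ref{flat}) remains flat, and (\ref{runaway}) applies to this model as well.

\begin{table}[t]
\caption{Limits on $a=|A|/m$ and $a'=|A'|/m$ for a common sfermion mass $m$.
The last entry is for two equal mirror couplings $h$, with $m_*$ and the mirror
mass $M$ much smaller than the soft masses.}
\label{table:models}
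\begin{center}
\footnotesize
\begin{tabular}{|l|l|l|}
\hline
 Model & Ref.~\cite{BFPT} & All field directions \\
\hline
 Minimal $A$   & metastable            & unbounded for any $A\ne0$  \\
 Minimal $A'$  & $a'\lesssim0.4$       & unbounded for any $A'\ne0$ \\
 Hybrid        & $a'\lesssim\sqrt3$    & unbounded for any $A'\ne0$ \\
 Mirror matter & $a\lesssim$ a few     & stable for $a<2h$, unstable for $a>2h$ \\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{\em Mirror matter}
\label{sec:mirror}

Ref.~\cite{BFPT} proposed to supply the missing quartic terms with vector--like
superfields. For an operator $AH\!\cdot\!\phi_L\phi_R$ we introduce
\beq
 W\supset h_L\,H\!\cdot\!\phi_L\,\chi_R+h_R\,H\!\cdot\!\chi_L\,\phi_R
 +M\,(\chi_L\bar\chi_L+\chi_R\bar\chi_R),
\label{cell}
\eeq
with $h_L,h_R\ge0$. Either coupling may be absent, together with its mirror
pair. The fields $\chi_{L,R}$ appear in no other term of $W$, and the
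$\bar\chi_{L,R}$ have soft mass $\widetilde m>m_*$. We call $m_L,m_R>m_*$ the
masses of $\phi_L,\phi_R$. They may include a supersymmetric contribution from
a partner $\bar\phi$ which appears only in a mass term.

There may be several such sets of fields, provided they are disjoint, and any
further terms of the form (\ref{W}). All remaining matter fields have soft
masses of at least $m_*$, and there are no other soft terms involving $\Phi$.
{\em Then $V_M\ge m_*^2|\Phi|^2$ for all field values, if each set satisfies}
\beq
 |A|\le\zeta\left[h_R\sqrt{m_L^2-m_*^2}+h_L\sqrt{m_R^2-m_*^2}\,\right],\qquad
 \zeta^2=\frac{\widetilde m^2-m_*^2}{\widetilde m^2-m_*^2+M^2}.
\label{condition}
\eeq

To see this, subtract $m_*^2|\Phi|^2$ from $V_M$ and minimize the $F$--terms of
$\chi_R$ and $\chi_L$, together with the soft masses, over the barred fields:
\begin{align}
 |h_LH\!\cdot\!\phi_L+M\bar\chi_R|^2+(\widetilde m^2-m_*^2)|\bar\chi_R|^2
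 &\ge\zeta^2h_L^2\,|H\!\cdot\!\phi_L|^2, \nonumber\\
 |h_RH\phi_R+M\bar\chi_L|^2+(\widetilde m^2-m_*^2)|\bar\chi_L|^2
 &\ge\zeta^2h_R^2\,|H|^2|\phi_R|^2 .
\end{align}
For $m_*=0$, $\zeta^2$ is the factor found in Ref.~\cite{BFPT}. Next we pair
each quartic term with the mass term of the opposite field:
\begin{align}
 \zeta^2h_L^2|H\!\cdot\!\phi_L|^2+(m_R^2-m_*^2)|\phi_R|^2
 &\ge2\zeta h_L\sqrt{m_R^2-m_*^2}\;|H\!\cdot\!\phi_L\,\phi_R|, \nonumber\\
 \zeta^2h_R^2|H|^2|\phi_R|^2+(m_L^2-m_*^2)|\phi_L|^2
 &\ge2\zeta h_R\sqrt{m_L^2-m_*^2}\;|H\!\cdot\!\phi_L\,\phi_R| .
\label{pairing}
\end{align}
By (\ref{condition}) the sum of the right--hand sides is at least
$2|A|\,|H\!\cdot\!\phi_L\phi_R|$, which covers the trilinear term. All terms
not used are non--negative, and the claim follows. Together with
Sect.~\ref{sec:sufficient} it establishes global stability.

The second line of (\ref{pairing}) also holds with $H^\dagger\phi_L$ in place
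of $H\!\cdot\!\phi_L$. Condition (\ref{condition}) with $h_L=0$ therefore
applies to $A'$ as well. The hybrid model can be repaired in this way, by a
coupling $h_RH_2\!\cdot\!\chi_LD$ with $\chi_L$ in $(3,2,-\frac56)$.

Condition (\ref{condition}) is close to necessary. Let $H=H_2$, and suppose that
no other cubic term of $W$ contains two of the fields $H_\alpha$, $\phi_L$,
$\phi_R$. Put the Higgs fields at $t>v$ on the line of Sect.~3, and take
$|\phi_L|^2=|\phi_R|^2=r^2=c\,(t^2-v^2)$ in the components used in
(\ref{flat}). All $D$--terms then keep their vacuum values, and for a suitable
phase
\beq
 V-V_0=r^2\left[m_L^2+m_R^2-\Delta-2|A|\,t\sin\beta
 +(h_L^2+h_R^2)\,t^2\sin^2\!\beta\right].
\eeq
If $|A|>(h_L^2+h_R^2)v$, the minimum of the bracket lies at $t>v$. Stability
then requires
\beq
 |A|^2\le(h_L^2+h_R^2)(m_L^2+m_R^2).
\label{converse}
\eeq
For $m_L/m_R=h_R/h_L$ this coincides with (\ref{condition}) as
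$m_*/m_{L,R}\to0$ and $\zeta\to1$. In that limit the threshold
$|A|=h_Rm_L+h_Lm_R$ is exact, with all gauge interactions included.

\subsection{\em A model with eight radiative masses}
\label{sec:eight}

Table~\ref{table:bounds} shows that a radiative $\tau$ mass needs an exchanged
fermion other than the bino. We use color triplets, which also generate the
masses of the other leptons and of the down--type quarks. The new superfields
are
\beq
 X,X'\sim(3,2,\tfrac16),\qquad
 Y,Y',U'_1,U'_2\sim(\bar3,1,-\tfrac23),\qquad
 T_1,T_2,T_3\sim(3,1,-\tfrac13),
\eeq
each with a conjugate partner and a supersymmetric mass. Up to conjugation, the
quantum numbers of $X$, $Y$ and $T$ are those of the $b$--$\tau$ loop in the
non--supersymmetric model CO3 of Ref.~\cite{SV}. The primed fields are the
mirror fields of (\ref{cell}). The cubic superpotential is
\begin{align}
 W_3={}&h_t\,H_2\!\cdot\!Q_3U_3+\sum_{j=1,2}h_j\,H_2\!\cdot\!Q_jU'_j
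   +h\,H_2\!\cdot\!(XY'+X'Y) \nonumber\\
 &+k_Q^{ik}\,Q_i\!\cdot\!X\,T_k+k_D^{ik}\,D_iY\bar T_k
   +k_L^{ik}\,L_i\!\cdot\!X\,\bar T_k+k_E^{ik}\,E_iYT_k ,
\label{Wmodel}
\end{align}
where colors in the $k_Q$ and $k_D$ terms are contracted with
$\epsilon_{\alpha\beta\gamma}$. The soft trilinear terms are all holomorphic:
\beq
 V\supset A\,H_2\!\cdot\!XY+\sum_{j=1,2}A_j\,H_2\!\cdot\!Q_jU_j+\hc
\label{Vmodel}
\eeq
The soft masses are diagonal, and $B$ is the only bilinear soft term.

There is a parity under which $X,X',Y,Y',T_k$ and their partners are odd. There
are also two chiral symmetries, broken only by (\ref{Vmodel}). Under the first,
$D_i$, $E_i$, $X'$ and $\bar Y$ have charge $+1$, while $Y$ and $\bar X'$ have
charge $-1$. The second rotates $U_1$ and $U_2$. These symmetries forbid Yukawa
couplings for the eight light fermions, which are massless to all orders in
perturbation theory when $A=A_j=0$. Baryon and lepton number are conserved,
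with the values $(-\frac16,-\frac12)$ for $X$, $(\frac16,\frac12)$ for $Y$, and
$(-\frac16,\frac12)$ for $T_k$.

A graph for one of these masses must contain a vertex (\ref{Vmodel}). At one
loop the external Higgs line has to end on that vertex, so only graphs of the
type (\ref{yukawa}) contribute. The scalars $X,Y$ and the fermions $T_k$ run in
the loop for down--type quarks and leptons, with color factors 2 and 3
respectively. For $u$ and $c$ the exchanged fermion is a gaugino. We keep the
gluino, since the bino adds about one percent at most.

Let the scalars $X$, $Y$, $Q_j$ and $U_j$ have a common mass $m$, and let the
$T_k$ fermions and the gluino have mass $2m$. Up to phases,
eqs.~(\ref{single}) and (\ref{quotient}) give
\beq
 y_d=2\eta\,\frac{|A|}{m}\,k_Qk_D^T,\qquad
 y_e=3\eta\,\frac{|A|}{m}\,k_Lk_E^T,\qquad
 y_{u_j}=\frac83\,g_3^2\,\eta\,\frac{|A_j|}{m},\qquad
 \eta=\frac{F'(\frac12)\sin\beta}{32\pi^2}.
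\label{modelmasses}
\eeq
The up--type matrix is diagonal at this order, and $y_d$ and $y_e$ are
arbitrary $3\times3$ matrices. We take $k_L=k_E$ diagonal, $k_D$ diagonal, and
$k_Q$ equal to $k_D$ multiplied on the left by the quark mixing matrix.

As an example, choose
\beq
 m=10\ {\rm TeV},\quad \tan\beta=2.5,\quad |\mu|=0.4\ {\rm TeV},\quad
 m_A\ge2\ {\rm TeV},\quad h=1,\quad |A|=1.9\,m .
\eeq
Then $\eta=3.33\times10^{-3}$. The values in Table~\ref{table:bounds}, and
$y_u\simeq6\times10^{-6}$, are reproduced by
\beq
 k_D^{33}=0.98,\quad k_E^{33}=0.74,\quad h_t=0.85,\quad
 |A_2|=0.35\,m,\quad |A_1|=7\times10^{-4}\,m .
\eeq
The lighter down--type quarks and leptons need smaller entries of $k_D$ and
$k_E$. We set $h_2=0.4$ and $h_1=0.01$, so that no Yukawa coupling exceeds one.
The primed pairs have supersymmetric mass $M=2$~TeV. The ordinary sfermions and
$\bar X',\bar Y',\bar U'_j$ have soft mass $m$. All other matter fields have
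soft mass 2~TeV, and the rest of the mass of $X$ and $Y$ is supersymmetric.

It remains to check stability. Each field occurs at most once in $J_2$, and
$J_1=0$, so $h_J=1$. With $q=1$, $c=0.724$ and $\bar g=0.73$,
eq.~(\ref{mstar}) gives $m_*=1.6$~TeV, which is below all the soft masses. The
first condition in (\ref{sufficient}) reads $m_A\ge1.6$~TeV and is satisfied.
The three trilinear terms involve disjoint sets of fields, and $\zeta=0.98$.
Condition (\ref{condition}) becomes
\beq
 |A|\le1.93\,m,\qquad |A_2|\le0.38\,m,\qquad |A_1|\le0.009\,m ,
\eeq
and all three hold. {\em The electroweak vacuum is thus the unique global
minimum of the complete tree--level potential.} By (\ref{converse}) it would
cease to be so for $|A|>2m$, so the sufficient condition loses less than
$4\%$ here.

The parameters above are also in the right range for the Higgs mass. The
tree--level quartic coupling is $\bar g^2c^2/8\simeq0.035$. The leading
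correction from $X$ and $Y$ has the form of the stop mixing
threshold~\cite{MARTIN},
\beq
 \frac{3\sin^4\!\beta}{16\pi^2}
 \left(\frac{h^2|A|^2}{m^2}-\frac{|A|^4}{12m^4}\right)\simeq0.036 .
\eeq
The sum is close to the value of about $0.07$ which a 125~GeV Higgs boson
implies at 10~TeV~\cite{BUTTAZZO}. This is an estimate and not a fit.

The model is meant to establish that a stable realization exists, and we have
not studied its flavor and $CP$ phenomenology. The lightest odd particle is
colored, and its abundance would have to be diluted or depleted by further
interactions. The new matter changes the one--loop coefficient of $g_3$ from
$-3$ to $+8$, so a completion is needed below about $10^9$~GeV.

\section{Conclusions}
\label{sec:concl}

Absolute stability of the tree--level vacuum limits any Yukawa coupling induced
at one loop by trilinear terms to $\kappa\sqrt\lambda/32\pi$, independently of
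the heavy spectrum. For unmixed scalars the limit is lower by a factor $0.72$
and can be reached. At weak coupling the bino cannot supply the $\tau$ mass,
and no exchanged fermion can supply the top mass.

Among the scenarios of Ref.~\cite{BFPT}, those with the minimal field content
are unbounded from below once both Higgs doublets are taken into account. Those
with mirror matter are globally stable under the explicit conditions
(\ref{sufficient}) and (\ref{condition}). With color triplets in the loop, these
conditions leave room for the masses of all eight charged fermions other than
the top quark, the $\tau$ included, using only holomorphic soft terms and Yukawa
couplings no larger than one.

\end{document}
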